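\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\sP}{\mathscr P}
\newcommand{\etac}{\eta_{\mathrm c}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cut}{cap}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Dirac Points in Dielectric Honeycomb Structures\\
at Every Contrast and Inclusion Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
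\maketitle

\begin{abstract}
We consider the scalar Helmholtz equation in a planar honeycomb array of
penetrable inclusions. For convex inclusions, we prove that the first two
bands meet in a nondegenerate Dirac cone for every positive contrast and
every size below contact. The main step applies to general scalar honeycomb
media, including Schr\"odinger and divergence-form operators: at a vertex
\(K\) of the Brillouin zone, the lowest eigenvalue in each of the two
conjugate rotation sectors is simple, and its conical slope is positive.
The proof counts the vortices of a ground state by a max-flow argument and
expresses the squared slope as the integral of a Jacobian of one sign. For
inclusions of arbitrary shape and any positive contrast, the Dirac point can
fail only through a collision with the third sector. Such collisions form a
discrete set of sizes, which can be nonempty for nonconvex shapes. We also
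prove a conjecture of Cassier and Weinstein on the Dirac velocity at high
contrast.
\end{abstract}

\section{Introduction}

Conical band crossings in honeycomb media were first found in the
tight-binding model of graphite \cite{Wallace}. In continuum models their
existence rests on a criterion of Fefferman and Weinstein \cite{FW}; see
also \cite{BC}. At a vertex \(K\) of the Brillouin zone, rotation by
\(2\pi/3\) splits the Bloch problem into three sectors. Sectors \(1\) and
\(2\) are isospectral. An eigenvalue of sector \(1\) is a nondegenerate
Dirac point if
\begin{enumerate}
\item[(D1)] it is simple in sector \(1\);
\item[(D2)] it is not an eigenvalue of sector \(0\);
\item[(D3)] its conical slope, also called the Dirac velocity, is nonzero.
\end{enumerate}

These conditions have been verified in asymptotic regimes, such as weak
potentials \cite{FW}, strong binding \cite{FLW}, subwavelength bubbles
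\cite{Bubbles}, and small obstacles or cylinders \cite{LLZ,BaoWu}.
Analyticity then extends them to all values of a parameter outside an
exceptional set that is not identified \cite{FW,LWZ}. For high-contrast
operators in divergence form, Cassier and Weinstein \cite{CW} assumed (D3),
checked it numerically, and conjectured that the leading term in their
expansion of the velocity is nonzero. Conditions of the type (D1)--(D3) also
appear as hypotheses in work on interface modes \cite{LLQZ}.

The closest earlier work is that of Huang, Li and Liu \cite{HLL}. They treat
the equation \(-\Delta u=\lambda(1+\tau\chi)u\), where \(\chi\) is the
indicator function of a honeycomb array of inclusions of shape \(D\) and size
\(\eta\). They construct a Dirac point for small inclusions and high
contrast. For \(\tau\) sufficiently large, they continue it to all sizes
\(\eta\) below the contact size \(\etac\), except for a discrete set
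\(\cC_\tau\) on which any of (D1)--(D3) might fail. Their argument does not
decide whether \(\cC_\tau\) is empty or which bands carry the cone.

Our results are as follows. First, (D1) and (D3) always hold for the lowest
eigenvalue \(\lambda_*\) of sector \(1\) (Theorem~\ref{thm:main}). This is
true for the equation
\[
 -\nabla\cdot a\nabla u+Vu=\lambda n u
\]
with bounded measurable scalar coefficients having honeycomb symmetry, where
\(a,n\) are bounded below by positive constants and \(a\) is Lipschitz near
the centers of rotation. No small parameter, genericity or mirror symmetry is
needed. The proof gives a formula for the slope, from which the conjecture of
\cite{CW} for the two lowest bands follows (Theorem~\ref{thm:CW}).

Second, for convex dielectric inclusions (D2) always holds as well, and the
cone lies between the first two bands (Theorem~\ref{thm:convex}). Thus, for
\emph{every} \(\tau>0\) and \emph{every} \(\eta\in(0,\etac)\),
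\[
 \lambda_{1,2}(K+h)=\lambda_*\mp v_*|h|+O(|h|^2),
 \qquad v_*>0,\qquad \lambda_3(K)>\lambda_*.
\]

Third, for inclusions of arbitrary shape we remove the high-contrast
hypothesis of \cite{HLL} and identify \(\cC_\tau\) as the set of sizes at
which (D2) fails (Theorem~\ref{thm:general}). This set is discrete and stays
away from \(\eta=0\), uniformly in \(\tau\). There is a smooth nonconvex
shape for which it is nonempty at every contrast, so the second result does
not extend to all shapes.

Simplicity of ground states in symmetry sectors was proved, for Dirichlet
problems with mirror symmetries, by Helffer, M.~and T.~Hoffmann-Ostenhof and
Nadirashvili \cite{HHHN,HHN}. Our argument uses no mirror. We place the
problems at \(K\) and \(-K\) together on a sphere with three cone points,
and show that the phase of any function there can be rearranged, without
raising the energy, so that only one vortex remains. The combinatorial tools
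are Gale's theorem on flows \cite{Gale} and the uncrossing of cuts familiar
from \cite{GH}. The vortex count fixes the sign of a Jacobian whose integral
gives the squared slope. This use of a Jacobian is in the spirit of the
theory of \(\sigma\)-harmonic mappings of Alessandrini and Nesi \cite{AN}.

Section~\ref{sec:model} fixes the setting. Section~\ref{sec:sector} proves
(D1) and (D3), and Section~\ref{sec:size} treats (D2) in the dielectric
model. Appendix~\ref{app:convex} contains an inequality for convex sets, and
Appendix~\ref{app:CW} deals with the slope at high contrast.

\section{Model and preliminaries}\label{sec:model}

\subsection{Geometric setting and dielectric model}

We identify \(\mathbb R^2\) with \(\mathbb C\), write a dot for the real
scalar product, and put \(\omega=e^{2\pi i/3}\). Let
\[
 \mathbf e_1=e^{-i\pi/6},\qquad \mathbf e_2=e^{i\pi/6},\qquad
 \Lambda=\mathbb Z\mathbf e_1\oplus\mathbb Z\mathbf e_2,\qquad
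 K=\frac{4\pi}3\mathbf e_2 .
\]
We write \(\Lambda^*\) for the reciprocal lattice and \(Y\) for a period
cell, so that \(|Y|=\sqrt3/2\). Modulo \(\Lambda\), the centers of threefold
rotation are
\[
 z_0=0,\qquad z_1=-1/\sqrt3,\qquad z_2=1/\sqrt3 .
\]
The points \(z_1,z_2\) are the honeycomb sites, and \(z_0\) is the center of
a hexagon.

\begin{defi}
A \emph{honeycomb medium} is a triple of real functions
\(a,V,n\in L^\infty(\mathbb R^2)\) that are \(\Lambda\)-periodic, even, and
invariant under \(x\mapsto\omega x\), such that \(a\) and \(n\) are bounded
below by positive constants and \(a\) is Lipschitz near \(z_0,z_1,z_2\).
\end{defi}

The associated equation, always understood weakly, is
\begin{equation}\label{eq:pde}
 -\nabla\cdot a\nabla u+Vu=\lambda nu .
\end{equation}
Let \(D\) be a bounded domain with \(0\in D=\omega D\). For \(\eta>0\), set
\[
 D_{\eta,1}=z_1+\eta D,\qquad D_{\eta,2}=z_2-\eta D,
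\]
and let \(\chi\) be the indicator function of the union of their
\(\Lambda\)-translates. Let \(\etac\) be the smallest size at which the
closures of two distinct inclusions meet. The \emph{dielectric model} is
\begin{equation}\label{eq:dielectric}
 a=1,\qquad V=0,\qquad n=1+\tau\chi,\qquad \tau>0,\quad 0<\eta<\etac .
\end{equation}
This is the model of \cite{HLL}, with the origin moved to a hexagon center.

\subsection{Preliminaries}

A function \(u\) is \(\xi\)-quasiperiodic if
\(u(x+\ell)=e^{i\xi\cdot\ell}u(x)\) for all \(\ell\in\Lambda\). On such
functions, with the inner product of \(L^2(Y,n\,dx)\), let \(P_\xi\) be the
operator of the form \(\int_Y(a|\nabla u|^2+V|u|^2)\). Its eigenvalues are
denoted by \(\lambda_1(\xi)\le\lambda_2(\xi)\le\cdots\).

The sublattice
\[
 \Lambda':=(1-\omega)\Lambda=\{\ell\in\Lambda:K\cdot\ell\in2\pi\mathbb Z\}
\]
has index three. In particular, rotation preserves \(K\)-quasiperiodicity,
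and \(P_K\) is the direct sum of its restrictions \(H_j\) to the sectors
\[
 \cH_j=\{u\in L^2_{\rm loc}: u\text{ is \(K\)-quasiperiodic and }
 u(\omega x)=\omega^ju(x)\},\qquad j=0,1,2.
\]
Since \((1-\omega)z_2=\mathbf e_1\) and \(e^{iK\cdot\mathbf e_1}=\omega\),
\begin{equation}\label{eq:characters}
 u(z_k+\omega x)=\omega^{j-k}u(z_k+x)\qquad\text{for }u\in\cH_j .
\end{equation}
The antiunitary map \((\sP u)(x)=\overline{u(-x)}\) commutes with \(P_K\),
preserves \(\cH_0\), and exchanges \(\cH_1\) and \(\cH_2\). We set
\[
 \lambda_*=\min\sigma(H_1)=\min\sigma(H_2),\qquad \mu_*=\min\sigma(H_0).
\]

We use three standard facts about elliptic equations in the plane.
\begin{enumerate}
\item[(F1)] Solutions of \eqref{eq:pde} are continuous and lie in
\(W^{1,p}_{\rm loc}\) for some \(p>2\) \cite{Meyers}, so they are
differentiable almost everywhere. A solution on \(\mathbb R^2\) that vanishes
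on a nonempty open set vanishes identically \cite{Alessandrini}.
\item[(F2)] If \(\sigma\) is measurable and lies between two positive
constants, a nonconstant real solution of \(\nabla\cdot\sigma\nabla w=0\) in
a disc has \(\nabla w\ne0\) almost everywhere. Indeed, \(w\) is the real part
of a nonconstant quasiregular map \cite[Chapter 16]{AIM}.
\item[(F3)] If \(a\) is Lipschitz near \(x_0\) and a solution \(\phi\) of
\eqref{eq:pde} does not vanish identically near \(x_0\), there is a nonzero
homogeneous harmonic polynomial \(p\), of some degree \(m\), with
\[
 \phi(x_0+x)=p(x)+o(|x|^m),\qquad
 \nabla\phi(x_0+x)=\nabla p(x)+o(|x|^{m-1}).
\]
This is the Hartman--Wintner theorem \cite{HW}, \cite[Chapter 7]{Schulz},
applied to the real and imaginary parts of \(\phi\).
\end{enumerate}

Suppose in (F3) that \(\phi(x_0+\omega x)=\omega\phi(x_0+x)\). Then \(p\) has
the same symmetry, which at most one of \(x^m\) and \(\bar x^m\) possesses.
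Hence
\begin{equation}\label{eq:leading}
 p(re^{i\varphi})=c\,r^{|k|}e^{ik\varphi},\qquad c\neq0,\quad k\equiv1\pmod 3 .
\end{equation}
We call \(k\) the \emph{index} of \(\phi\) at \(x_0\). It is the winding
number of \(\phi\) on small circles about \(x_0\).

For \(W\in\mathbb C^2\), put
\[
 j(W)=\Imag(\overline{W_1}W_2)=\det(\Real W,\Imag W).
\]
Thus \(j(\nabla\phi)\) is the Jacobian of a map
\(\phi:\mathbb R^2\to\mathbb C\). We write \(\tilde u(x)=u(-x)\).

\begin{lemma}\label{lem:local}
Let \(u\) solve \eqref{eq:pde} near \(0\), with \(u(\omega x)=\omega u(x)\).
If neither of \(\phi_\pm=u\pm\tilde u\) vanishes identically near \(0\), then
\(j(\tilde u\nabla u-u\nabla\tilde u)\ne0\) in a punctured neighborhood of
\(0\).
\end{lemma}

\begin{proof}
Let \(p_\pm\) and \(k_\pm\) be the leading terms and indices of
\(\phi_\pm\). By parity, \(k_+\) is even and \(k_-\) is odd. In the polar
frame \(e_r,e_\varphi\),
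\begin{align*}
 2(\tilde u\nabla u-u\nabla\tilde u)
 &=\phi_+\nabla\phi_--\phi_-\nabla\phi_+\\
 &=\frac{p_+p_-}{r}\Big[(|k_-|-|k_+|)e_r+i(k_--k_+)e_\varphi+o(1)\Big].
\end{align*}
The value of \(j\) on the bracket tends to
\((|k_-|-|k_+|)(k_--k_+)\ne0\).
\end{proof}

\section{The lowest sector eigenvalue}\label{sec:sector}

Throughout this section, \((a,V,n)\) is an arbitrary honeycomb medium.

\subsection{Vortices of a ground state}

Let \(\Gamma\) be the group of maps \(x\mapsto\omega^kx+\ell\) with
\(\ell\in\Lambda'\). It is generated by the rotations through \(2\pi/3\)
about the points of \(\Lambda\). These points are the only ones with a
nontrivial stabilizer, and they form three orbits. By the Riemann--Hurwitz
formula, \(\Sigma=\mathbb C/\Gamma\) is a sphere. Define
\[
 \cX=\{\phi\in H^1_{\rm loc}(\mathbb R^2):\
 \phi\text{ is \(\Lambda'\)-periodic and }\phi(\omega x)=\omega\phi(x)\}.
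\]
A \emph{ground state} is a minimizer over \(\cX\setminus\{0\}\) of the
quotient
\[
 \frac{\int(a|\nabla\phi|^2+V|\phi|^2)}{\int n|\phi|^2},
\]
with integrals over \(\mathbb C/\Lambda'\). The ground states, together with
\(0\), form a finite-dimensional space \(E\ne\{0\}\). Averaging test
functions over \(\Gamma\) shows that they solve \eqref{eq:pde} on the whole
plane.

We begin with a combinatorial lemma. Consider a finite cell decomposition of
the oriented sphere with set of faces \(\cF\). A \emph{flow} is a real
function \(\delta\) on oriented edges that changes sign when an edge is
reversed. We write \(\curl\delta(F)\) for its sum along the positively
oriented boundary of a face \(F\). Functions on \(\cF\) are extended
additively to subsets.

\begin{lemma}\label{lem:flow}
Let \(\delta\) be a flow, and let \(\nu\) be a probability measure on \(\cF\)
such that \(\nu-\curl\delta\) is integer-valued. There are a face \(F_*\) and
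a flow \(\delta'\) such that
\[
 |\delta'|\le|\delta|\ \text{ on every edge},\qquad
 \curl\delta'=\nu-\mathbf 1_{F_*}.
\]
\end{lemma}

\begin{proof}
For \(S\subset\cF\), let \(\cut(S)\) be the sum of \(|\delta|\) over the
edges that have a face of \(S\) on exactly one side. Call \(S\) \emph{light}
if \(b(S):=\cut(S)+\nu(S)<1\). The integer-valued function
\(d=\nu-\curl\delta\) satisfies \(d(\cF)=1\) and \(|d(S)|\le b(S)\). Hence
\(d(S)=0\) for every light set. An edge-by-edge check also gives
\[
 b(S\setminus S')+b(S'\setminus S)\le b(S)+b(S').
\]
So if \(S\) and \(S'\) are light, at least one of \(S\setminus S'\) and
\(S'\setminus S\) is light.

Suppose that the light sets cover \(\cF\), and choose a cover by light sets
of least total cardinality. Its members are disjoint: if two overlapped, one
could be replaced by a light difference. This gives \(d(\cF)=0\), a
contradiction. Therefore some face \(F_*\) lies in no light set.

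Put \(q=\nu-\mathbf 1_{F_*}\), so that \(q(\cF)=0\). If \(F_*\in S\), then
\(|q(S)|=1-\nu(S)\le\cut(S)\). By taking complements,
\(|q(S)|\le\cut(S)\) for all \(S\). Gale's form of the max-flow min-cut
theorem \cite{Gale}, applied to the dual graph, states that this is
equivalent to the existence of a flow \(\delta'\) with
\(|\delta'|\le|\delta|\) and \(\curl\delta'=q\).
\end{proof}

\begin{prop}[One vortex]\label{prop:vortex}
Let \(\phi\) be a ground state, and let \(B\) be a sufficiently small disc
centered at \(x_0\), with \(\phi\ne0\) on \(\partial B\). The winding number
of \(\phi\) on \(\partial B\) belongs to \(\{0,-1\}\) if
\(x_0\notin\Lambda\), and to \(\{1,-2\}\) if \(x_0\in\Lambda\).
\end{prop}

\begin{proof}
\textit{Step 1: discretize.}
For a positive integer \(N\), triangulate the plane by equilateral triangles
with vertex set \(N^{-1}(z_2+\Lambda)\). This triangulation is
\(\Gamma\)-invariant, and each point of \(\Lambda\) is the center of a
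triangle. The group acts freely on vertices and on unoriented edges. We
obtain a cell decomposition of \(\Sigma\) in which three faces, coming from
the triangles centered on \(\Lambda\), are bounded by a single edge. Let
\(\nu\) give mass \(1/3\) to each of these three faces.

Mollify \(\phi\) with a radial kernel and interpolate on a sufficiently fine
triangulation. Along a sequence \(N\to\infty\), this yields piecewise affine
functions \(\phi_N\in\cX\) that converge to \(\phi\) uniformly and in
\(H^1(\mathbb C/\Lambda')\).

\medskip\noindent
\textit{Step 2: rearrange the phase.}
At each vertex write \(\phi_N=|\phi_N|s\), where \(|s|=1\) and \(s\) has the
symmetries that define \(\cX\). For each edge from \(x\) to \(y\), choose
\[
 \delta(x,y)\in[-\tfrac12,\tfrac12],\qquad e^{2\pi i\delta(x,y)}=s(y)/s(x),
\]
so that \(\delta\) is antisymmetric and \(\Gamma\)-invariant. It defines a
flow on \(\Sigma\). Its curl is \(1/3\) on the three special faces and an
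integer on the others. Let \(F_*\) and \(\delta'\) be given by
Lemma~\ref{lem:flow}. Since \(|\delta'|\le1/2\), the face \(F_*\) is not
special. After lifting to the plane, the sum of \(\delta'\) around a triangle
equals
\begin{equation}\label{eq:charges}
 \begin{cases}
 1&\text{if the triangle is centered on }\Lambda,\\
 -1&\text{if it is a lift of }F_*,\\
 0&\text{otherwise}.
 \end{cases}
\end{equation}

The flow \(\delta'-\delta\) has integer curl and \(\Sigma\) is simply
connected. Hence there is a unimodular function \(\zeta\) on the vertices of
\(\Sigma\) with
\(\zeta(y)/\zeta(x)=e^{2\pi i(\delta'-\delta)(x,y)}\) on every edge. Let
\(w_N\in\cX\) be the piecewise affine function with vertex values
\(\zeta\phi_N\). Then \(|w_N|=|\phi_N|\) at the vertices. Since
\(|\delta'|\le|\delta|\le1/2\), the law of cosines gives
\begin{equation}\label{eq:edge}
 |w_N(y)-w_N(x)|\le|\phi_N(y)-\phi_N(x)|\quad\text{on every edge}.
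\end{equation}
Consequently, \(|\partial_ew_N|\le|\partial_e\phi_N|\) almost everywhere for
each of the three unit edge directions \(e\). Moreover, the oscillation of
\(w_N\) on a triangle tends to zero uniformly, so \(|w_N|\to|\phi|\)
uniformly.

\medskip\noindent
\textit{Step 3: identify the limit.}
A subsequence of \(w_N\) converges weakly in \(H^1\) and strongly in \(L^2\)
to some \(w\in\cX\). We have \(|w|=|\phi|\). Lower semicontinuity on every
measurable set gives \(|\partial_ew|\le|\partial_e\phi|\) almost everywhere.
Because \(|\nabla w|^2=\frac23\sum_e|\partial_ew|^2\), the function \(w\) is a
ground state, and all three inequalities are equalities almost everywhere.

On a disc where \(\phi\ne0\), write \(\phi=\rho e^{i\theta}\) and
\(w=\rho e^{i\theta'}\). Then
\((\partial_e\theta')^2=(\partial_e\theta)^2\) in three directions, so
\(\nabla\theta'=\pm\nabla\theta\) at almost every point. The imaginary part
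of \eqref{eq:pde} shows that both phases solve
\(\nabla\cdot(a\rho^2\nabla\theta)=0\). By (F2), one of
\(\theta'\pm\theta\) is constant. Thus \(w=c\phi\) or \(w=c\bar\phi\) on the
disc, with \(|c|=1\), and hence everywhere by (F1). The second case is
impossible because \(\bar\phi\notin\cX\). Therefore \(w=c\phi\).

\medskip\noindent
\textit{Step 4: count the vortices.}
Choose an annulus \(r_1<|x-x_0|<r_2\) containing \(\partial B\) on which
\(|\phi|\) is bounded below. For large \(N\), so is \(|w_N|\), and the winding
number of \(w_N\) on \(\partial B\) is
\[
 \frac1{2\pi(r_2-r_1)}\int_{r_1}^{r_2}\!\int_0^{2\pi}
 \Imag\frac{\partial_\varphi w_N}{w_N}\,d\varphi\,dr .
\]
On the annulus, \(1/w_N\to1/w\) in \(L^2\) and
\(\partial_\varphi w_N\rightharpoonup\partial_\varphi w\). Hence \(w_N\) and
\(\phi\) have the same winding number for large \(N\).

For such \(N\), the function \(w_N\) has no zero on the triangles meeting
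\(\partial B\), and its argument increases by \(2\pi\delta'\) along their
edges. The winding number is therefore the sum of \eqref{eq:charges} over the
triangles contained in \(B\). If \(x_0\notin\Lambda\), a small disc \(B\)
misses \(\Lambda\) and its own images under \(\Gamma\setminus\{1\}\), so it
contains at most one lift of \(F_*\). If \(x_0\in\Lambda\), it contains one
triangle centered on \(\Lambda\), and either zero or three lifts of \(F_*\).
\end{proof}

\subsection{Dirac point at \texorpdfstring{\(K\)}{K}}

Let \(u\) be an eigenfunction of \(H_1\) for \(\lambda_*\), with
\(\int_Yn|u|^2=1\). Since \(u\) and \(\tilde u\) solve the same equation and
have opposite quasi-momenta, the field
\[
 J=a(\tilde u\nabla u-u\nabla\tilde u)
\]
is periodic, square integrable on \(Y\), and divergence-free. Let \(R\) be
the matrix of \(x\mapsto\omega x\). Then \(R^TJ(Rx)=\omega^2J(x)\), so the
integral of \(J\) is an eigenvector of \(R^T\) for \(\omega^2\), or zero:
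\begin{equation}\label{eq:theta}
 \int_YJ\,dx=\vartheta\begin{pmatrix}1\\-i\end{pmatrix},
 \qquad v_*:=|\vartheta|.
\end{equation}
Corollary~\ref{coro:cone} below shows that \(v_*\) is the conical slope.

\begin{thm}[Simplicity and positive slope]\label{thm:main}
In every honeycomb medium, \(\lambda_*\) is a simple eigenvalue of \(H_1\).
Moreover, \(j(J)\le0\) almost everywhere, and
\begin{equation}\label{eq:slope}
 v_*^2=|Y|\int_Y|j(J)|\,dx>0 .
\end{equation}
\end{thm}

\begin{proof}
\textit{Step 1: the dimension of \(E\) is at most two.}
The map \(\phi\mapsto\tilde\phi\) preserves \(E\), so \(E\) splits into odd
and even functions. By Proposition~\ref{prop:vortex}, the index at \(0\) of a
ground state is \(1\) or \(-2\). It is thus \(1\) for every odd ground state
and \(-2\) for every even one. Two independent ground states of the same
parity would have a nonzero linear combination in which the leading term
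\eqref{eq:leading} cancels. This is impossible, so \(\dim E\le2\).

\medskip\noindent
\textit{Step 2: identify \(E\).}
Translations by \(\Lambda\) preserve \(E\), and \(\Lambda'\) acts trivially.
Hence \(E=E_0\oplus E_K\oplus E_{-K}\), according to quasi-momentum. A
nonzero \(\phi\in E_0\) would be periodic, so
\(\phi(z_1+\omega x)=\omega\phi(z_1+x)\). Its index at \(z_1\) would be
congruent to \(1\) modulo \(3\). Since \(z_1\notin\Lambda\), this contradicts
Proposition~\ref{prop:vortex}. Thus \(E_0=\{0\}\).

The map \(\phi\mapsto\tilde\phi\) exchanges \(E_K\) and \(E_{-K}\), so both
have dimension one. The \(K\)-quasiperiodic elements of \(\cX\) form the form
domain of \(H_1\). It follows that \(E_K\) is the eigenspace of \(H_1\) for
\(\lambda_*\). This eigenvalue is simple, and
\(E=\operatorname{span}\{u,\tilde u\}\).

\medskip\noindent
\textit{Step 3: determine the sign of the Jacobian.}
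Let \(x_0\notin\Lambda\) be a point where \(u\) and \(\tilde u\) are
differentiable, and set
\[
 \phi=\tilde u(x_0)u-u(x_0)\tilde u\in E .
\]
Then \(\phi(x_0)=0\) and \(a(x_0)\nabla\phi(x_0)=J(x_0)\). If
\(j(J(x_0))>0\), then \(\phi\) has winding number \(+1\) on all small circles
about \(x_0\), contrary to Proposition~\ref{prop:vortex}. Hence \(j(J)\le0\)
almost everywhere. By (F1) and Lemma~\ref{lem:local}, \(j(J)\neq0\) in a
punctured neighborhood of \(0\).

\medskip\noindent
\textit{Step 4: integrate.}
Write \(J=\sum_{k\in\Lambda^*}\widehat J(k)e^{ik\cdot x}\). For \(k\ne0\),
the relation \(k\cdot\widehat J(k)=0\) makes \(\widehat J(k)\) a complex
multiple of a real vector, so \(j(\widehat J(k))=0\). Parseval's identity and
\eqref{eq:theta} give
\[
 \int_Yj(J)\,dx=|Y|\,j(\widehat J(0))=-\frac{|\vartheta|^2}{|Y|}.
\]
Together with Step 3, this proves \eqref{eq:slope}.
\end{proof}

\begin{coro}[The conical splitting]\label{coro:cone}
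Let \(p\) be the number of eigenvalues of \(H_0\) below \(\lambda_*\), counted
with multiplicity, and let \(m=\dim\ker(H_0-\lambda_*)\). Then \(\lambda_*\)
has multiplicity \(m+2\) at \(K\). As \(h\to0\),
\begin{align*}
 \lambda_{p+1}(K+h)&\le\lambda_*-v_*|h|+O(|h|^2),\\
 \lambda_{p+m+2}(K+h)&\ge\lambda_*+v_*|h|+O(|h|^2).
\end{align*}
If \(m=0\), both relations are equalities, and \((K,\lambda_*)\) is a
nondegenerate Dirac point between bands \(p+1\) and \(p+2\).
\end{coro}

\begin{proof}
We use the usual first-order reduction \cite{FW,BC,HLL}. The operator
\(P_{K+h}\) is unitarily equivalent to the operator of the form
\(\int_Y(a|(\nabla+ih)f|^2+V|f|^2)\) on \(K\)-quasiperiodic functions. The
part of this form that is linear in \(h\) is
\[
 b_h(f,f')=-ih\cdot\int_Ya(\bar f\,\nabla f'-f'\,\nabla\bar f)\,dx .
\]
By perturbation theory for forms \cite[Chapter VII, \S4]{Kato}, the
eigenvalues near \(\lambda_*\) equal \(\lambda_*\) plus the eigenvalues of
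\(b_h\) on \(\ker(P_K-\lambda_*)\), up to \(O(|h|^2)\). For \(f=f'\) in one
sector, the integral above is a rotation-invariant vector and so vanishes.
By \eqref{eq:theta},
\[
 b_h(\sP u,u)=-i\vartheta(h_1-ih_2).
\]
Thus \(b_h\) has eigenvalues \(\pm v_*|h|\) on
\(\operatorname{span}\{u,\sP u\}\). This span is the whole eigenspace if
\(m=0\). Otherwise the inequalities follow from the min--max principle.
\end{proof}

The other vertices of the Brillouin zone are obtained from \(K\) by rotation
and complex conjugation, so the same conclusions hold there.

\section{Dependence on the inclusion size}\label{sec:size}

We return to the dielectric model \eqref{eq:dielectric}. By
Corollary~\ref{coro:cone}, the first two bands form a nondegenerate Dirac
cone at \(K\) whenever \(\lambda_*<\mu_*\).

The shortest vectors in \(K+\Lambda^*\) are \(K,\omega K,\omega^2K\), and all
others have length at least \(2|K|\). Hence the free Laplacian on \(\cH_j\)
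has the simple lowest eigenvalue \(|K|^2\), with eigenfunction
\[
 \psi_j(x)=\frac1{\sqrt3}\sum_{k=0}^2e^{i(\omega^kK)\cdot(x-z_j)},
\]
and the rest of its spectrum lies in \([4|K|^2,\infty)\). Each
\(|\psi_j|^2\) has mean one, \(\sum_j|\psi_j|^2=3\), and
\(\sP\psi_1=\psi_2\). Define
\[
 \alpha_j=\frac1{|Y|}\int_Y\chi|\psi_j|^2,\qquad
 \beta_j=\sup_{0\neq v\in\cH_j\cap H^1_{\rm loc}}
 \frac{|K|^2\int_Y\chi|v|^2}{\int_Y|\nabla v|^2}.
\]
The variational principle gives
\begin{equation}\label{eq:twosided}
 \frac{|K|^2}{1+\tau\beta_j}\le\min\sigma(H_j)\le
 \frac{|K|^2}{1+\tau\alpha_j}.
\end{equation}
In particular, the single inequality \(\beta_0<\alpha_1\) implies
\(\lambda_*<\mu_*\) for all \(\tau>0\).

\subsection{Convex inclusions}

Let \(T\) be the open triangle with vertices \(\omega^k/\sqrt3\). The
triangles \(z_1+T\) and \(z_2-T\) have their vertices in \(\Lambda\) and
together form a period cell. Set
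\begin{equation}\label{eq:G}
 G(x)=\frac{1-|\psi_0(z_1+x)|^2}2,\qquad
 M_0(\Omega)=\frac{|\Omega|}{|T|},\qquad
 M_1(\Omega)=\frac1{|T|}\int_\Omega G\,dx .
\end{equation}
Since \(\chi\) and \(|\psi_0|\) are even, we have
\begin{equation}\label{eq:alphas}
 \alpha_0=(M_0-2M_1)(\eta D),\qquad
 \alpha_1=\tfrac12(\alpha_1+\alpha_2)=(M_0+M_1)(\eta D).
\end{equation}

\begin{prop}[A criterion independent of the contrast]\label{prop:criterion}
Suppose that \(\eta D=s\Omega\), where
\[
 M_0(\Omega)+10M_1(\Omega)>1,
\]
and that either \(s=1\), or \(0<s<1\) and \(\Omega\subset T\). Then
\(\lambda_*<\mu_*\) for every \(\tau>0\).
\end{prop}

\begin{proof}
Let \(\mathcal V\) be the space of \(v\in H^1(T)\) with
\(v(\omega x)=\bar\omega v(x)\). Given \(v\in\mathcal V\), extend
\(v(\cdot-z_1)\) from \(z_1+T\) to the plane by repeated even reflection in
the sides. The extension \(\hat v\) is invariant under \(\Gamma\) and
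satisfies \(\hat v(z_1+\omega x)=\bar\omega\hat v(z_1+x)\). These relations
give \(\hat v(x+\mathbf e_1)=\omega\hat v(x)\), so \(\hat v\in\cH_0\). The
function \(\psi_0\) is even across the same lines. Let \(e\) be
\(\psi_0(z_1+\cdot)\), normalized in \(L^2(T)\), and let \(\perp\) denote
the component orthogonal to \(e\). The free spectral gap in \(\cH_0\) yields
\[
 |\langle e,v\rangle|^2+4\|v^\perp\|^2\le|K|^{-2}\int_T|\nabla v|^2 .
\]
For a measurable set \(A\subset T\), put \(y=\mathbf 1_Av\) and
\(c_A=\int_A|e|^2\). Then
\[
 |\langle e,y\rangle|^2+\tfrac14\|y^\perp\|^2
 =\tfrac14\|y\|^2+\tfrac34|\langle e,y\rangle|^2\le\frac{1+3c_A}4\|y\|^2 .
\]
Applying the Cauchy--Schwarz inequality to \(\|y\|^2=\langle y,v\rangle\), we
obtain
\begin{equation}\label{eq:triangle}
 |K|^2\int_A|v|^2\le\frac{1+3c_A}4\int_T|\nabla v|^2,\qquad v\in\mathcal V .
\end{equation}

Write \(M_j=M_j(\Omega)\) and \(\beta=(1+3M_0-6M_1)/4\). The hypothesis says
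that \(\beta<M_0+M_1\). We claim that, with
\(A=\{x\in T:\chi(z_1+x)=1\}\),
\begin{equation}\label{eq:scaled}
 |K|^2\int_A|v|^2\le s^2\beta\int_T|\nabla v|^2,\qquad v\in\mathcal V .
\end{equation}
If \(s=1\), this is \eqref{eq:triangle}, since \(c_A=\alpha_0=M_0-2M_1\). If
\(s<1\), then \(A=s\Omega\). In that case apply \eqref{eq:triangle} to the
set \(\Omega\) and the function \(v(s\,\cdot)\), and use \(sT\subset T\).

For \(v\in\cH_0\cap H^1_{\rm loc}\), both \(v(z_1+\cdot)\) and
\((\sP v)(z_1+\cdot)\) belong to \(\mathcal V\), by \eqref{eq:characters}.
Adding the two instances of \eqref{eq:scaled} gives \(\beta_0\le s^2\beta\).
On the other hand, \(G(sx)\ge G(x)\) for \(x\in T\), by
Lemma~\ref{lem:monotone}(a). Hence \eqref{eq:alphas} gives
\(\alpha_1\ge s^2(M_0+M_1)\) in both cases. Thus \(\beta_0<\alpha_1\).
\end{proof}

\begin{thm}[Convex inclusions]\label{thm:convex}
Let \(D\) be convex. For every \(\tau>0\) and every \(\eta\in(0,\etac)\),
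\[
 \lambda_1(K)=\lambda_2(K)=\lambda_*<\lambda_3(K),
\]
and
\[
 \lambda_{1,2}(K+h)=\lambda_*\mp v_*|h|+O(|h|^2),\qquad v_*>0 .
\]
\end{thm}

\begin{proof}
Put \(t^2=M_0(\eta D)\), with \(t>0\). The inclusions have disjoint closures,
so \(t<1\). If \(t\ge1/2\), take \(\Omega=\eta D\) and \(s=1\). If \(t<1/2\),
take \(s=2t\) and \(\Omega=s^{-1}\eta D\), so that \(M_0(\Omega)=1/4\).
Proposition~\ref{prop:geometry} gives \(M_0(\Omega)+10M_1(\Omega)>1\) in both
cases. In the second case it also shows that \(\Omega\) lies in the disc of
radius \(1/(2\sqrt3)\), which is inscribed in \(T\). The result follows from
Proposition~\ref{prop:criterion} and Corollary~\ref{coro:cone}.
\end{proof}

The range of sizes cannot be enlarged in general. For \(D=T\) and
\(\eta=\etac=1\), the medium is homogeneous and the lowest eigenvalue at
\(K\) is triple.

\subsection{Small inclusions of arbitrary shape}

\begin{prop}\label{prop:small}
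There is an absolute constant \(r_0>0\) such that \(\lambda_*<\mu_*\) for
every \(\tau>0\), whenever \(\eta D\subset\{|x|<r_0\}\).
\end{prop}

\begin{proof}
Suppose that \(\eta D\subset\{|x|<r\}\), with \(r\) small. Below, \(C\)
denotes absolute constants, and norms are those of \(L^2(Y)\). Put
\(\lambda=\mu_*\). By \eqref{eq:twosided}, \(0<\lambda<|K|^2\). The resolvent
\(\cG=(-\Delta-\lambda)^{-1}\) on \(K\)-quasiperiodic functions has the
kernel
\[
 \frac1{|Y|(|K|^2-\lambda)}\sum_{j=0}^2\psi_j(x)\overline{\psi_j(y)}
 +\cG'(x-y),
\]
where \(\cG'\) contains the Fourier modes of length at least \(2|K|\). The
difference between \(\cG'\) and the Green function at \(\lambda=0\) has an
absolutely convergent Fourier series, uniformly for \(0\le\lambda\le|K|^2\).
Hence \(\cG'(z)=-\frac1{2\pi}\log|z|+O(1)\) near \(0\), and \(\cG'=O(1)\) near
\(\pm(z_2-z_1)\), with absolute constants.

Choose an eigenfunction \(v=\sP v\) of \(H_0\) for \(\lambda\), and put
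\(F=\chi v\). Then \(v=\lambda\tau\cG F\), so \(F\ne0\) and
\(\|F\|^2=\lambda\tau\langle F,\cG F\rangle\). Let \(F'\in\cH_1\) equal
\(|v|\) on \(D_{\eta,1}\) and vanish elsewhere in the cell. Then
\(\|F\|^2=2\|F'\|^2\). Set
\[
 M=\int_{D_{\eta,1}}|v|,\qquad
 L=\frac1{2\pi}\int_{D_{\eta,1}}\!\int_{D_{\eta,1}}
 \log\frac{2r}{|x-y|}\,|v(x)|\,|v(y)|\,dx\,dy .
\]
By \eqref{eq:characters}, \(v\) has mean zero on each inclusion. In the two
self-interactions of \(F\), we may therefore replace \(-\log|x-y|\) by the
nonnegative kernel \(\log(2r/|x-y|)\). Also, \(F\) is orthogonal to
\(\psi_1\) and \(\psi_2\), and \(|\psi_0|\le Cr\) on the inclusions. Thus
\[
 \langle F,\cG F\rangle\le2L+CM^2+\frac{Cr^2M^2}{|K|^2-\lambda}.
\]
Since \(\psi_1(z_1)=\sqrt3\), we have \(\Real\psi_1\ge1\) on \(D_{\eta,1}\),
and so
\[
 Q:=\langle F',\cG F'\rangle\ge
 L+\Big(\frac1{2\pi}\log\frac1{2r}-C\Big)M^2
 +\frac{M^2}{|Y|(|K|^2-\lambda)} .
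\]
For \(r\) below an absolute constant, \(2Q>\langle F,\cG F\rangle\), that is,
\(\lambda\tau Q>\|F'\|^2\). The function \(w=\cG F'\in\cH_1\) then satisfies
\[
 \int_Y(|\nabla w|^2-\lambda|w|^2)=Q<\frac{\lambda\tau Q^2}{\|F'\|^2}
 \le\lambda\tau\int_Y\chi|w|^2,
\]
by the Cauchy--Schwarz inequality. Hence \(\lambda_*<\lambda\).
\end{proof}

\subsection{The exceptional set}

For fixed \(D\) and \(\tau\), we now display the dependence on \(\eta\) and
define
\[
 \cC_\tau=\{\eta\in(0,\etac):\lambda_*(\eta)\in\sigma(H_0(\eta))\}.
\]

\begin{thm}[Arbitrary inclusions]\label{thm:general}
\leavevmode
\begin{enumerate}
\item[(i)] For every \(D\) and every \(\tau>0\), the function \(\lambda_*\) is
real analytic on \((0,\etac)\), and \((K,\lambda_*(\eta))\) is a
nondegenerate Dirac point exactly when \(\eta\notin\cC_\tau\). The set
\(\cC_\tau\) has no accumulation point in \([0,\etac)\). If
\(\eta\sup_{x\in D}|x|\le r_0\), then \(\eta\notin\cC_\tau\), and the cone
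joins the first two bands.
\item[(ii)] There is a smooth simply connected domain \(D\) such that, for
every \(\tau>0\), the lowest eigenvalue at \(K\) has multiplicity at least
three for some \(\eta\in(0,\etac)\). In particular,
\(\cC_\tau\ne\emptyset\).
\end{enumerate}
\end{thm}

\begin{proof}
(i) The characterization of Dirac points follows from
Corollary~\ref{coro:cone}, and the last assertion from
Proposition~\ref{prop:small}. For analyticity we use the change of variables
of \cite[Section 4.1]{HLL}. Fix \(\eta_0\in(0,\etac)\). Choose a smooth
periodic vector field \(X\), equivariant under rotation and inversion, that
equals \(x-z_j\) near \(\overline{D_{\eta_0,j}}\) for \(j=1,2\). For \(\eta\)
near \(\eta_0\), the diffeomorphism \(\Phi_\eta(x)=x+(\eta/\eta_0-1)X(x)\)
maps the inclusions of size \(\eta_0\) onto those of size \(\eta\). The
unitary map \(u\mapsto(\det D\Phi_\eta)^{1/2}u\circ\Phi_\eta\) preserves the
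sectors. It turns each \(H_j(\eta)\) into a self-adjoint analytic family of
type (B) with compact resolvent. Locally, the eigenvalues of such a family
are given by real-analytic functions \cite[Chapter VII, \S4]{Kato}. Since
\(\lambda_*\) is simple, it is real analytic.

Near \(\eta_0\), the set \(\cC_\tau\) is the union of the zero sets of
finitely many analytic functions \(\lambda_*-\mu_l\), where the \(\mu_l\) are
eigenvalues of \(H_0\). If \(\eta_0\) is an accumulation point of
\(\cC_\tau\), one of these functions vanishes identically near \(\eta_0\).
The set of accumulation points is therefore both open and closed in
\((0,\etac)\). It contains no small size, so it is empty.

(ii) First let \(\chi\) be the indicator function of the discs of radius
\(\varepsilon\) centered on \(\Lambda\). Since \(|\psi_0(0)|^2=3\),
\[
 \alpha_0=(2\sqrt3\,\pi+o(1))\varepsilon^2\qquad\text{as }\varepsilon\to0 .
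\]
A function in \(\cH_1\) has mean zero on each disc. The first positive
Neumann eigenvalue of such a disc is \((1.84\ldots/\varepsilon)^2\), which
exceeds \(\pi^2/(4\varepsilon^2)\). Hence
\(\beta_1\le\frac{64}9\varepsilon^2\). We can thus fix \(\varepsilon\) with
\(\beta_1<\alpha_0\). This inequality persists under small changes of
\(\chi\) in \(L^2(Y)\), because \(H^1(Y)\subset L^4(Y)\).

Take the three parts of \(T\) within distance \(\varepsilon\) of its
vertices, shrink them slightly, and join them to the origin by thin strips.
After smoothing, we obtain a simply connected domain \(D=\omega D\), with
\(0\in D\) and \(\overline D\subset T\), for which \(\beta_1<\alpha_0\) at
\(\eta=1\). Since \(T\) is convex, \(\etac>1\). By \eqref{eq:twosided},
\(\mu_*(1)<\lambda_*(1)\) for every \(\tau>0\). The opposite inequality holds
for small \(\eta\), by Proposition~\ref{prop:small}. By continuity,
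\(\mu_*(\eta)=\lambda_*(\eta)\) for some \(\eta\in(0,1)\).
\end{proof}

\begin{remark}
The branch continued in \cite{HLL} starts at the lowest eigenvalue of sector
\(1\). Since that eigenvalue stays simple, the branch is \(\lambda_*(\eta)\)
throughout, and \(\cC_\tau\) is the exceptional set of that paper. Even on
\(\cC_\tau\), Corollary~\ref{coro:cone} shows that the outer bands through
\(\lambda_*\) separate linearly in every direction. A triple point at
intermediate contrast was observed numerically for a divergence-form model in
\cite{CW}.
\end{remark}

\section{Conclusion}

For the lowest eigenvalue of the conjugate sectors, two of the three
conditions for a Dirac point follow from honeycomb symmetry alone. The
remaining condition is the absence of a collision with sector \(0\). Convex
dielectric inclusions exclude such a collision at every contrast and every
size below contact, and the cone then joins the first two bands. For other
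shapes, collisions can occur, but only at a discrete set of sizes. The method
relies on minimality and gives no information about higher eigenvalues of
sector \(1\). We also make no claim about the bands away from the vertices of
the Brillouin zone.

\begin{appendices}

\section{Comparison of convex inclusions with triangles}\label{app:convex}

Expanding \(|\psi_0|^2\) in \eqref{eq:G} gives, for \(x=re^{i\varphi}\),
\[
 G(x)=-\frac13\sum_{k=0}^2\cos y_k,\qquad
 y_k=\frac{2\pi}3+\frac{4\pi r}{\sqrt3}\cos\Big(\varphi-\frac{2\pi k}3\Big).
\]
Here \(y_0+y_1+y_2=2\pi\), and \(T=\{y_0,y_1,y_2>0\}\). The function \(G\) is
invariant under \(x\mapsto\omega x\) and \(x\mapsto\bar x\). It therefore
suffices to study it for \(0\le\varphi\le\pi/3\), where
\(y_0\ge y_1\ge y_2\).

\begin{lemma}\label{lem:monotone}
Let \(0\le\varphi\le\pi/3\).
\begin{enumerate}
\item[(a)] In \(\overline T\), the derivatives of \(G\) in the directions
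\(e^{i\pi/3}\) and \(e^{-i\pi/6}\) are nonpositive. In particular,
\(\partial_rG\le0\) there.
\item[(b)] For \(r\le1/\sqrt3\), we have \(\partial_\varphi G\ge0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(p=y_0-y_1\) and \(q=y_1-y_2\). For \(r\le1/\sqrt3\), we have
\(p,q\in[0,2\pi]\), \(y_0\le2\pi\) and \(|y_2|\le2\pi/3\).

(a) In the coordinates \(y_k\), the two directions are positive multiples of
\((1,1,-2)\) and \((1,-1,0)\). Since \(0\le y_2\le2\pi/3\) in
\(\overline T\),
\begin{align*}
 \sin y_0+\sin y_1-2\sin y_2
 &=2\sin\frac{y_2}2\Big(\cos\frac p2-2\cos\frac{y_2}2\Big)\le0,\\
 \sin y_0-\sin y_1&=-2\cos\frac{y_2}2\sin\frac p2\le0 .
\end{align*}
The radial direction is a nonnegative combination of these two directions.

(b) Differentiation gives
\begin{align*}
 3\sqrt3\,\partial_\varphi G&=(p+q)\sin y_1-q\sin y_0-p\sin y_2\\
 &=2q\cos\frac{y_2}2\sin\frac p2-2p\cos\frac{y_0}2\sin\frac q2 .
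\end{align*}
If \(y_0\le\pi\), all \(y_k\) lie in \([0,\pi]\), and the first expression is
nonnegative by concavity of the sine. If \(y_0\ge\pi\), the second expression
is nonnegative because \(\cos(y_0/2)\le0\).
\end{proof}

\begin{prop}\label{prop:geometry}
Let \(\Omega=\omega\Omega\) be open and convex, with \(M_0(\Omega)=t^2\) and
\(0<t<1\). Then \(\Omega\subset\{|x|<t/\sqrt3\}\) and
\(M_1(\Omega)\ge M_1(tT)\). If \(t\ge1/2\), then
\(M_0(\Omega)+10M_1(\Omega)>1\).
\end{prop}

\begin{proof}
If \(x\in\Omega\), then \(\Omega\) contains the triangle with vertices
\(\omega^kx\), whose area is \(3|x|^2|T|\). This proves the inclusion, and
also shows that \(0\in\Omega\).

\medskip\noindent
\textit{Step 1: compare the angular gaps.}
For \(0<r<t/\sqrt3\), let \(Z_r=\{\varphi:re^{i\varphi}\notin\Omega\}\), and
write its measure as \(6\gamma(r)\). The corresponding function for \(tT\) is
\[
 \gamma_0(r)=\arccos\min(1,\rho/r),\qquad \rho=t/(2\sqrt3).
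\]
We claim that \(\gamma(r)>\gamma_0(r)\) implies
\(\gamma(r')\ge\gamma_0(r')\) for \(r<r'<t/\sqrt3\).

If \(\gamma(r)=\pi/3\), then \(\Omega\) misses both circles and the claim is
clear. Otherwise, each point of \(Z_r\) lies in an arc cut off by a closed
half-plane disjoint from \(\Omega\). By rotation invariance, the half-angle
\(\theta\) of this arc is at most \(\gamma(r)\). On the circle of radius
\(r'\), the same half-plane cuts off a concentric arc of half-angle
\(\arccos(\kappa\cos\theta)\), where \(\kappa=r/r'\). The function
\(\arccos(\kappa\cos\theta)-\theta\) is nonincreasing in \(\theta\). Hence
\(Z_{r'}\) contains the neighborhood of \(Z_r\) of radius
\(\arccos(\kappa\cos\gamma(r))-\gamma(r)\). Since \(Z_r\) is nonempty and
rotation-invariant,
\[
 \gamma(r')\ge\min\{\pi/3,\arccos(\kappa\cos\gamma(r))\}\ge\gamma_0(r').
\]
The last step uses \(r\cos\gamma(r)\le\min(r,\rho)\). This proves the claim.
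Consequently, there is \(r_*\in[0,t/\sqrt3]\) such that
\(\gamma\le\gamma_0\) below \(r_*\) and \(\gamma\ge\gamma_0\) above \(r_*\).

\medskip\noindent
\textit{Step 2: compare the integrals.}
By Lemma~\ref{lem:monotone}(b), the angular integral of \(G\) over the
complement of \(Z_r\) is at least
\(6\int_0^{\pi/3-\gamma(r)}G(re^{i\varphi})\,d\varphi\). For \(tT\), equality
holds with \(\gamma_0\) in place of \(\gamma\). Put
\(x(r)=re^{i(\pi/3-\gamma_0(r))}\). A second use of
Lemma~\ref{lem:monotone}(b) gives
\[
 \int_\Omega G-\int_{tT}G\ge
 6\int_0^{t/\sqrt3}(\gamma_0-\gamma)(r)\,G(x(r))\,r\,dr .
\]
The point \(x(r)\) moves in the direction \(e^{i\pi/3}\) to the midpoint of a
side of \(tT\), and then in the direction \(e^{-i\pi/6}\) to a vertex. By
Lemma~\ref{lem:monotone}(a), \(G(x(r))\) is nonincreasing. By Step 1, the
right-hand side is therefore at least
\[
 6G(x(r_*))\int_0^{t/\sqrt3}(\gamma_0-\gamma)\,r\,dr
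 =G(x(r_*))\,(|\Omega|-|tT|)=0 .
\]

\medskip\noindent
\textit{Step 3: evaluate the triangle.}
Put \(s=2\pi(1-t)/3\). By rotation invariance,
\begin{align*}
 M_1(tT)&=-t^2\int_0^12y\cos\Big(\frac{2\pi}3+\frac{4\pi t}3-2\pi ty\Big)dy\\
 &=\frac{(2\pi-3s)\sin s-\cos s+\cos2s}{2\pi^2}.
\end{align*}
Hence \(4\pi^2(t^2+10M_1(tT)-1)=H(s)\), where
\[
 H(s)=(2\pi-3s)^2-4\pi^2+20\big[(2\pi-3s)\sin s-\cos s+\cos2s\big].
\]
We have \(H(0)=0\) and \(H(\pi/3)=10\sqrt3\,\pi-20-3\pi^2>4\). On
\([0,\pi/3]\),
\[
 H''(s)=18-20\big[(2\pi-3s)\sin s+5\cos s+4\cos2s\big]<0,
\]
because the bracket is at least \(3(\sin s+\cos s)-2\ge1\). By concavity,
\(H>0\) on \((0,\pi/3]\), which corresponds to \(1/2\le t<1\).
\end{proof}

\section{The conical slope at high contrast}\label{app:CW}

Let \(D\) be a simply connected Lipschitz domain, and fix
\(\eta\in(0,\etac)\). Let \(O\) be the complement of the closed inclusions.
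It is connected. It also contains \(0\), since otherwise three closed
inclusions would meet there. Consider the honeycomb medium
\[
 V=0,\qquad n=1,\qquad a=1\ \text{in the inclusions},\qquad a=g\ \text{in }O .
\]
For media of this form and large \(g\), Cassier and Weinstein \cite{CW}
showed that the first two bands touch at \((K,\lambda_*)\). They derived the
expansion \(v_*(g)=v_D^{(1)}g^{-1}+O(g^{-2})\) and conjectured that
\(v_D^{(1)}\ne0\). The next result proves this.

\begin{thm}\label{thm:CW}
We have \(v_*(g)>0\) for every \(g>0\), and
\(\liminf_{g\to\infty}g\,v_*(g)>0\).
\end{thm}

\begin{proof}
The first assertion is part of Theorem~\ref{thm:main}. For the second, let
\(u_g\) be a normalized eigenfunction of \(H_1\) for \(\lambda_*\), and let
\(\delta_1\) be the first Dirichlet eigenvalue of \(\eta D\). The Dirichlet
ground state on \(D_{\eta,1}\) gives a test function in \(\cH_1\), so
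\(\lambda_*\le\delta_1\). Thus \(u_g\) is bounded in \(H^1(Y)\) for
\(g\ge1\).

No nonzero constant on \(O\) is \(K\)-quasiperiodic. By Poincar\'e's
inequality, \(u_g|_O\) has a \(K\)-quasiperiodic extension whose \(H^1(Y)\)
norm is at most \(C\|\nabla u_g\|_{L^2(O\cap Y)}\). Testing the equation with
this extension gives \(g\|\nabla u_g\|_{L^2(O\cap Y)}\le C\). Hence \(gu_g\)
is bounded in \(H^1(O\cap Y)\).

Every sequence \(g\to\infty\) thus has a subsequence along which
\(u_g\rightharpoonup u_\infty\) in \(H^1(Y)\) and \(gu_g\rightharpoonup U\) in
\(H^1(O\cap Y)\). Since \(-\Delta(gu_g)=\lambda_*u_g\) in \(O\), the limit
\(U\) is harmonic, and \(gu_g\to U\) in \(C^1\) on a small disc \(B\) about
\(0\). The function \(u_\infty\) has norm one, vanishes on \(O\), and has
energy at most \(\delta_1\). It is therefore a multiple of the Dirichlet
ground state on each inclusion, and \(\lambda_*\to\delta_1\). By
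\eqref{eq:characters}, the multiple on \(D_{\eta,2}\) is zero, so the one on
\(D_{\eta,1}\) is not.

Test the equation with a smooth \(K\)-quasiperiodic function \(\zeta\) equal
to \(1\) on \(D_{\eta,1}\) and to \(0\) on \(D_{\eta,2}\). In the limit,
\[
 \int_{O\cap Y}\nabla U\cdot\nabla\bar\zeta
 =\delta_1\int_{D_{\eta,1}}u_\infty\ne0 .
\]
Thus \(U\ne0\). Since \(U\) and \(\tilde U\) have different quasi-momenta and
\(O\) is connected, neither of the harmonic functions \(U\pm\tilde U\)
vanishes identically on \(B\). On \(B\), the field \(gJ\) converges uniformly
to \(\tilde U\nabla U-U\nabla\tilde U\). Formula \eqref{eq:slope} and
Lemma~\ref{lem:local}, applied to Laplace's equation, now give
\[
 g^2v_*(g)^2\ge|Y|\int_B|j(gJ)|\ \longrightarrow\
 |Y|\int_B\big|j(\tilde U\nabla U-U\nabla\tilde U)\big|>0 .
\]
No sequence \(g\to\infty\) can therefore have \(g\,v_*(g)\to0\).
\end{proof}

\end{appendices}

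\end{document}
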